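\documentclass{amsart}
\usepackage{amssymb,amsfonts,hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hF}{h_{\mathrm{Fal}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[An Asymptotic Northcott Property]{An Asymptotic Northcott Property for the Faltings Height of CM Abelian Varieties}
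\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen Mocz's Northcott property for CM abelian varieties to an asymptotic formula. For every CM abelian variety $A$, the number of principally polarized abelian varieties isogenous to $A$ with Faltings height at most $\log X$ is asymptotic to $cX^a(\log X)^{b-1}$. In dimension $g\ge2$ the exponent $a$ is $2g+1$ for a generic CM field, while for CM types of signature $(g-1,1)$ with $g\ge 12$ it is $\lfloor g^2/4\rfloor+1$. Assuming the Colmez conjecture, but not the Artin conjecture, we also obtain an asymptotic formula for the number of all simple CM abelian varieties of a given large dimension. The proofs use the Hodge--Tate filtration to express the count through $p$-adic integrals on a homogeneous space of the symplectic group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

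In this paper we count the CM abelian varieties whose Faltings height lies below a given bound. Mocz \cite[Theorems 1.1 and 1.4]{Mocz} showed that there are finitely many in each isogeny class and, under the conjectures of Colmez and Artin, finitely many in each dimension. We replace the first statement by an asymptotic formula. It is unconditional and holds in every CM isogeny class, simple or not. We then sum these formulas over the simple isogeny classes of a given large dimension. This gives an asymptotic form of the second statement which assumes only the Colmez conjecture.

For elliptic curves the count in an isogeny class can be derived from the formula of Nakkajima and Taguchi \cite{NT}. In higher dimension, Autissier \cite{Aut} computed the mean height over a Hecke orbit, and Mocz studied individual isogenies by means of Kisin modules. Kisin and Mocz \cite{KM} extended finiteness in an isogeny class to abelian varieties satisfying the Mumford--Tate conjecture. As in the last two works, we control the height through $p$-adic Hodge theory, but all we need is a bound of Fargues \cite{Far} for the Hodge--Tate map. Our analytic framework combines a mass formula in the style of Borovoi and Rudnick \cite{BR} with the method of du Sautoy and Grunewald \cite{dSG} and Chambert-Loir and Tschinkel \cite{CLT} for Euler products of $p$-adic integrals.

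Write $\hF$ for the stable Faltings height, normalized as in \cite{Mocz}. For a CM abelian variety $A$ over $\Qbar\subset\CC$, let $N_A(X)$ be the number of isomorphism classes of principally polarized abelian varieties $B$ such that $B$ is isogenous to $A$ and $\hF(B)\le\log X$. The isogeny need not respect any polarization. Our first main theorem is the following.

\begin{thm}[Asymptotic Northcott Property for Isogeny Classes]\label{isog}
Let $A$ be a CM abelian variety of dimension $g$. There are a rational number $a$, an integer $b\ge1$ and a constant $c_A>0$ such that
\[N_A(X)\sim c_A\,X^a(\log X)^{b-1}\qquad(X\to\infty).\]
Moreover $2g+1\le a\le 12g^2$.
\end{thm}

By Zarhin's trick this contains the finiteness theorem for unpolarized abelian varieties. The numbers $a$ and $b$ are read off from a compactification of a homogeneous space (Definition \ref{ab}), and we compute them in the two extreme cases. Let $A$ be simple with CM field $E$. We say that $A$ has \emph{Weyl type} if all $2^g$ CM types of $E$ are Galois conjugate. This holds for a generic CM field, and for every simple CM surface. For $g\ge3$ we say that $A$ has \emph{Picard type} if $E$ contains an imaginary quadratic field which acts on $\Lie A$ with signature $(g-1,1)$.

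\begin{thm}\label{expo}
Let $A$ be a simple CM abelian variety of dimension $g$.
\begin{enumerate}
\item If $g=1$, then $N_A(X)\sim c_AX^4$.
\item If $g\ge2$ and $A$ has Weyl type, then $N_A(X)\sim c_AX^{2g+1}$.
\item If $g\ge12$ and $A$ has Picard type, then $N_A(X)\sim c_AX^{\lfloor g^2/4\rfloor+1}$.
\item If $g$ is sufficiently large and $A$ does not have Picard type, then $a\le0.24\,g^2$.
\end{enumerate}
\end{thm}

To sum over isogeny classes we must know the height of one member of each. For a CM field $E$ with CM type $\Phi$, consider the class function on $\Gal(\Qbar/\QQ)$ whose value at $\sigma$ is the mean of $\#(\Phi'\cap\sigma\Phi')$ over the conjugates $\Phi'$ of $\Phi$. Write it as $\sum c_\chi\chi$ with $\chi$ irreducible, and let $f_\chi$ be the Artin conductor.

\begin{conj}[Colmez Conjecture, \cite{Col}]\label{colmez}
If $A$ has CM by $(\OO_E,\Phi)$, then
\[\hF(A)=-\sum_\chi c_\chi\Big(\frac{L'}{L}(0,\chi)+\frac12\log f_\chi\Big)+\frac g2\log2\pi .\]
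\end{conj}

Let $N_g(X)$ be the number of all principally polarized CM abelian varieties of dimension $g$ and height at most $\log X$. Let $N_g^{\mathrm{simp}}(X)$ count the simple ones, and $N_g^{\mathrm{Pic}}(X)$ those of Picard type.

\begin{thm}[Asymptotic CM Northcott Property]\label{global}
\leavevmode
\begin{enumerate}
\item For every $g$ we have $N_g(X)\gg_g X^{\lfloor g^2/4\rfloor+1}$ as $X\to\infty$. Assuming Conjecture \ref{colmez}, $N_g(X)\ll_g X^{50g^2}$.
\item For every sufficiently large $g$ there is $c_g>0$ such that
\[N_g^{\mathrm{Pic}}(X)\sim c_g\,X^{\lfloor g^2/4\rfloor+1}.\]
Assuming Conjecture \ref{colmez}, the same formula holds for $N_g^{\mathrm{simp}}(X)$.
\end{enumerate}
\end{thm}

For Picard type, Conjecture \ref{colmez} was deduced by Yang and Yin \cite{YY} from the averaged formula of \cite{AGHM,YZ}. This is why the count of $N_g^{\mathrm{Pic}}$ carries no hypothesis. In place of the Artin conjecture, Theorem \ref{global} uses the zero-free half-plane from the recent preprints \cite{OAI,Liu}. Theorems \ref{isog} and \ref{expo} do not use it. We have not been able to remove Conjecture \ref{colmez}, and we prove no asymptotic formula for $N_g(X)$ itself, which includes the non-simple varieties.

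Section \ref{sFal} collects what we need about the Faltings height. Section \ref{sCM} identifies an isogeny class with a set of rational points on a homogeneous space, and Section \ref{sLat} computes the height at those points. Section \ref{sInt} studies the resulting $p$-adic integrals, and Section \ref{sExp} determines the exponents. The three theorems are proved in Section \ref{sMain}.

\section{Faltings Height}\label{sFal}

\subsection{Isogenies}
A CM abelian variety $A$ over $\Qbar$ has good reduction everywhere. For each embedding $v:\Qbar\to\CC_p$, its integral model therefore defines a norm $\|\cdot\|_{A,v}$ on $\det\Lie A$, where $|p|=1/p$. We write $\int dv$ for the average over these embeddings.

\begin{lem}[Faltings Isogeny Lemma, {\cite[Lemma 5]{Fal}}]\label{faltings}
Let $\phi:A\to B$ be an isogeny and $0\ne e\in\det\Lie A$. Then
\[\hF(B)-\hF(A)=\frac12\log\deg\phi+\sum_p\int\log\frac{\|\phi_*e\|_{B,v}}{\|e\|_{A,v}}\,dv .\]
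The term indexed by $p$ depends only on the $p$-part of $\ker\phi$.
\end{lem}

\begin{thm}[{\cite[Th\'eor\`eme 0.3]{Col}}]\label{maxorder}
The height of an abelian variety with CM by $(\OO_E,\Phi)$ depends only on $(E,\Phi)$.
\end{thm}

\subsection{Colmez Conjecture}
Let $\Delta_E$ be the absolute value of the discriminant of $E$, and put $\mu(E,\Phi)=\sum c_\chi\log f_\chi$. The next theorem was proved for abelian fields in \cite{OAI}.

\begin{thm}[{\cite[Corollary 19.2]{Liu}}]\label{qrh}
There is a constant $\vartheta<1$ such that no Dedekind zeta function has a zero with $\re s>\vartheta$.
\end{thm}

\begin{cor}\label{colmezcor}
If $A$ has CM by $(\OO_E,\Phi)$ and satisfies Conjecture \ref{colmez}, then
$\hF(A)=\frac12\mu(E,\Phi)+O_g(\log\log\Delta_E)$.
\end{cor}

\begin{proof}
The nontrivial characters with $c_\chi\ne0$ are odd, and the functional equation gives
$-\frac{L'}L(0,\chi)=\log f_\chi+\frac{L'}L(1,\bar\chi)+O_g(1)$.
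By Brauer induction it suffices to bound $\frac{L'}L(s,\psi)$ at $s=1$, with the pole removed if $\psi=1$. Here $\psi$ is a one-dimensional character of a subgroup of the Galois group of the normal closure of $E$.

By Theorem \ref{qrh}, $L(s,\psi)$ has no zero with $\re s>\vartheta$. Hence $\frac{L'}L(s,\psi)\ll_g\log\Delta_E+\log(|s|+2)$ on the line $\re s=(1+\vartheta)/2$. Shifting the contour in $\int\frac{L'}L(1+w,\psi)\Gamma(w)x^w\,dw$ to that line gives the bound $O_g(\log x+x^{(\vartheta-1)/2}\log\Delta_E)$. Take for $x$ a large power of $\log\Delta_E$.
\end{proof}

\section{Complex Multiplication}\label{sCM}

\subsection{The Homogeneous Space of an Isogeny Class}
Fix a CM abelian variety $A$ of dimension $g$. Let $E=E_1\times\dots\times E_k$ be the center of $\End(A)\otimes\QQ$. Put $\Delta_E=\prod\Delta_{E_i}$, and let $\Delta_{E,p}$ be its $p$-part. Let $\Sigma=\Hom(E,\Qbar)$, and let $\GG$ be the image of $\Gal(\Qbar/\QQ)$ in the permutations of $\Sigma$. Let $m_\tau$ be the multiplicity of $\tau\in\Sigma$ in $H_1(A,\Qbar)$, and let $\Phi\subset\Sigma$ be the set of $\tau$ occurring in $\Lie A$. We use the words \emph{CM type} for any subset of $\Sigma$ that contains exactly one element of each pair $\{\tau,\bar\tau\}$.

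The Mumford--Tate torus acts on different $E$-eigenspaces by different characters, and it is generated by the conjugates of the Hodge cocharacter. Therefore
\begin{equation}\label{separate}
\text{the sets $\sigma\Phi$, for $\sigma\in\GG$, separate the points of $\Sigma$.}
\end{equation}

Let $V=\QQ^{2g}$ with its standard symplectic form, $G=\mathrm{Sp}(V)$ and $\Gamma=G(\ZZ)$. Let $Y_0$ be the variety of families $(\pi_\tau)_{\tau\in\Sigma}$ of orthogonal idempotents of $V$ with sum $1$, such that $\pi_\tau$ has rank $m_\tau$ and adjoint $\pi_{\bar\tau}$. It is closed in an affine space, and
\[Y_0\simeq G\big/\prod_{\tau\in\Phi}\mathrm{GL}_{m_\tau}.\]
For $S\subset\Sigma$ we put $\pi_S=\sum_{\tau\in S}\pi_\tau$, $V_S=\pi_SV$ and $m_S=\dim V_S$.

The group $W$ of permutations of $\Sigma$ respecting conjugation and multiplicities acts on $Y_0$. Let $Y$ be the twist of $Y_0$ by $\GG\subset W$. Its points are the embeddings $E\to\End V$ with multiplicities $m_\tau$ which turn complex conjugation into the adjoint.

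A point $y\in Y(\QQ)$ defines a complex structure on $V_\RR$, acting by $\sqrt{-1}$ on $V_\Phi$. Let $Y(\QQ)^+$ be the set of $y$ for which the symplectic form is a polarization. For such $y$, the torus $A_y=V_\RR/\ZZ^{2g}$ is a principally polarized abelian variety isogenous to $A$, and its automorphism group is the stabilizer $\Gamma_y$. Every such abelian variety arises in this way. By \eqref{separate}, no nontrivial automorphism of $E$ preserves $\Phi$. So the objects counted by $N_A$ are exactly the elements of $\Gamma\backslash Y(\QQ)^+$.

\subsection{The Mass Formula}
Fix a $G$-invariant volume form $\omega$ on $Y_0$ over $\QQ$. The group $W$ preserves it up to sign, so it defines a measure $|\omega|_p$ on $Y(\QQ_p)$ for every $p\le\infty$. Let $F_i$ be the maximal totally real subfield of $E_i$, and let $\eta_i$ be the quadratic character of $E_i/F_i$. Write $L(s,\eta)=\prod_iL(s,\eta_i)$.

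For $y\in Y(\QQ_p)$, the symplectic form is the trace of a unique skew-hermitian form over $E\otimes\QQ_p$. Fix a base point $y_0\in Y(\QQ)^+$. On the $E_i$-part, the ratio of the determinants of the forms of $y$ and $y_0$ lies in $(F_i\otimes\QQ_p)^\times$ and is well defined up to norms. Let $\varepsilon_{i,p}(y)=\pm1$ be its image under $\eta_i$, and put $\varepsilon_i=\prod_p\varepsilon_{i,p}$ on $Y(\Af)$.

\begin{prop}[Mass Formula]\label{mass}
For every $G(\widehat\ZZ)$-invariant function $\phi\ge0$ on $Y(\Af)$,
\[\sum_{y\in\Gamma\backslash Y(\QQ)^+}\frac{\phi(y)}{\#\Gamma_y}
=C_m\,L(1,\eta)\int_{Y(\Af)}\phi\cdot\prod_{i=1}^k(1+\varepsilon_i)\ \prod_p\frac{|\omega|_p}{L_p(1,\eta)},\]
where $C_m>0$ depends only on the multiplicities.
\end{prop}

\begin{proof}
By Landherr's classification of hermitian forms \cite[Chapter 10]{Sch}, a $G(\Af)$-orbit in $Y(\Af)$ meets $Y(\QQ)^+$ if and only if all $\varepsilon_i$ equal $1$ on it. It then meets $Y(\QQ)^+$ in a single $G(\QQ)$-orbit.

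Let $H$ be the stabilizer of a point of that $G(\QQ)$-orbit. It is a product of $k$ definite unitary groups, so its Tamagawa number is $2^k$ \cite{Weil}. Strong approximation for $G$ gives
$\Gamma\backslash G(\QQ)/H(\QQ)=G(\widehat\ZZ)\backslash G(\Af)/H(\QQ)$.
Unfolding, the orbit contributes the integral of $\phi$ over $G(\Af)/H(\Af)$ multiplied by $2^k/(\vol G(\widehat\ZZ)\vol H(\RR))$. The factors $L(1,\eta)$ and $L_p(1,\eta)$ are the convergence factors of $H$. A scalar multiple of $\omega$ is defined over $\QQ$ on $Y$, and the scalar disappears by the product formula. With the measure given by $\omega$ itself, $\vol H(\RR)$ depends only on the multiplicities.
\end{proof}

\section{Lattices and the Hodge--Tate Filtration}\label{sLat}

\subsection{Cut Functions}
\begin{defn}
A \textbf{cut function} on a finite set is a real function $\kappa$ on its subsets such that $\kappa(\emptyset)=0$, $\kappa(S^c)=\kappa(S)$, and $\kappa$ is submodular:
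\[\kappa(S\cap T)+\kappa(S\cup T)\le\kappa(S)+\kappa(T).\]
\end{defn}

A cut function is nonnegative. It is therefore subadditive under unions, intersections and differences.

Consider a decomposition $\bigoplus_{\tau\in\Sigma}V_\tau$ over a discretely valued field, and a lattice $\Lambda$ in it. Put $\Lambda_S=\Lambda\cap V_S$. Normalize the length $\ell$ of torsion modules by $\ell(\OO/x\OO)=-\log|x|$. Choose generators $e_\tau$ of $\det V_\tau$, let $e_S=\bigwedge_{\tau\in S}e_\tau$, and put $\rho(S)=\log\|e_S\|$ for the norm defined by $\Lambda$. We set
\begin{gather*}
\kappa(S)=\ell\big(\Lambda/(\Lambda_S\oplus\Lambda_{S^c})\big)
=\rho(S)+\rho(S^c)-\rho(\Sigma)=\log\big\|\textstyle\bigwedge^{m_S}\pi_S\big\|,\\
\nu=\ell\Big(\Lambda\Big/\bigoplus_\tau\Lambda_\tau\Big),\qquad\qquad
\lambda=\frac1{2\,\#\GG}\sum_{\sigma\in\GG}\kappa(\sigma\Phi).
\end{gather*}
These quantities do not change under finite extension of the field. To a point of $Y_0$ over a discretely valued field we attach those of the standard lattice. We fix embeddings $\Qbar\subset\Qbar_p$, so that this applies to points of $Y(\QQ_p)$, and there we write $\lambda_p$ for $\lambda$.

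\begin{lem}\label{cut}
\leavevmode
\begin{enumerate}
\item $\kappa$ is a cut function, and $\kappa(S)\le\nu\le4g\lambda$ for all $S$.
\item At a point of $Y_0$, the determinant of the pairing on $\Lambda_S\times\Lambda_{\bar S}$ has absolute value $e^{-\kappa(S)}$. In particular $\kappa(\bar S)=\kappa(S)$, and any two CM types satisfy
\begin{equation}\label{meet}
2\kappa(\Phi_1\cap\Phi_2)\le\kappa(\Phi_1)+\kappa(\Phi_2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inclusion $\Lambda_S+\Lambda_T\subset\Lambda_{S\cup T}$ shows that $\rho$ is submodular, and hence so is $\kappa$. Clearly $\kappa(S)\le\nu$.

For any $U$, the module $\Lambda_U/(\Lambda_{U\cap S}\oplus\Lambda_{U\setminus S})$ injects into $\Lambda/(\Lambda_S\oplus\Lambda_{S^c})$. By \eqref{separate}, $\Sigma$ can be broken into points in fewer than $2g$ steps, each of which splits one part along a conjugate $\Phi_i$ of $\Phi$. Thus $\nu\le\sum_i\kappa(\Phi_i)$. The same holds with every $\Phi_i$ replaced by $\sigma\Phi_i$, and we average over $\sigma$.

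(2) Since $\Lambda$ is self-dual, the dual of $\Lambda_{\bar S}$ is $\Lambda/\Lambda_{S^c}$. This gives the first assertion. Inequality \eqref{meet} is submodularity, because $(\Phi_1\cup\Phi_2)^c=\overline{\Phi_1\cap\Phi_2}$.
\end{proof}

\subsection{Ramification}
Fix $p$. For $\tau\neq\tau'$ put $r(\tau,\tau')=\min_{x\in\OO_E}(-\log|\tau x-\tau'x|_p)$, and put $r(\tau,\tau)=0$. Let $r(S,T)$ be the sum of these numbers over $S\times T$. Then $r(\Sigma,\Sigma)=\log\Delta_{E,p}$.

\begin{lem}\label{vdm}
Let $K\subset E$ be a subfield with an embedding into $\Qbar_p$. Let $F$ be its completion, and let $U\subset\Sigma$ be the set of extensions of the embedding. Let $M$ be an $\OO_F$-lattice in a free $E\otimes_KF$-module of rank one. Then its function $\rho$ satisfies
\[\rho(S)\le\sum_{\tau\in S}\rho(\tau)-\tfrac12r(S,S)\qquad(S\subset U),\]
with equality if $M$ is stable under $\OO_E$.
\end{lem}

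\begin{proof}
Identify the dual of $M$ with a lattice $M'$ in $R=E\otimes_KF$. We may take for $e_\tau$ the linear form $\tau$ on $R$. Replacing $M'$ by $\OO_RM'$ preserves each $\rho(\tau)$ and does not decrease $\rho(S)$. As $\OO_RM'$ is principal, we may assume $M'=\OO_R=\OO_E\otimes_{\OO_K}\OO_F$. After an unramified extension this ring has a single generator $x$. Then $\rho(\tau)=0$, and $\|e_S\|$ is the absolute value of the Vandermonde determinant of the $\tau x$, $\tau\in S$.
\end{proof}

All $\OO_E$-stable lattices in $H_1(A,\QQ_p)$ are isomorphic as $\OO_E$-modules. Let $\lambda_p^0$ be their common value of $\lambda$. It vanishes when $p\nmid\Delta_E$.

\begin{cor}\label{ram}
On $Y(\QQ_p)$ we have $\lambda_p\ge\frac1{8g}\log\Delta_{E,p}$. If $A$ is simple, then $\sum_p\lambda_p^0=\frac12\mu(E,\Phi)$.
\end{cor}

\begin{proof}
Intersecting the lattice with a free $E\otimes\QQ_p$-module of rank one does not increase $\nu$. So Lemma \ref{vdm} with $K=\QQ$ and $S=\Sigma$ gives $\nu\ge\frac12\log\Delta_{E,p}$, and Lemma \ref{cut} applies.

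For an $\OO_E$-stable lattice and $A$ simple, Lemma \ref{vdm} gives $\kappa(\Phi)=r(\Phi,\bar\Phi)$. Let $I\subset\GG$ be the inertia group and $i(\sigma)$ its lower ramification function. By \cite[IV, Proposition 3]{Ser},
\[r(\Phi,\bar\Phi)=\frac{\log p}{\#I}\sum_{1\ne\sigma\in I}i(\sigma)\,\big(g-\#(\Phi\cap\sigma\Phi)\big).\]
The mean of the right side over the conjugates of $\Phi$ is the $p$-part of $\mu(E,\Phi)$, by the definition of the Artin conductor.
\end{proof}

\subsection{Local Heights}
\begin{thm}[{\cite[Th\'eor\`eme II.1.1]{Far}}]\label{HT}
For a $p$-divisible group $\mathcal B$ over $\OO_{\CC_p}$, the functorial Hodge--Tate map $\Lie\mathcal B(1)\to T_p\mathcal B\otimes\OO_{\CC_p}$ is injective, and the torsion in its cokernel is killed by $p^{2/(p-1)}$.
\end{thm}

A member of the isogeny class on which $\OO_E$ acts is a product of simple abelian varieties with maximal orders. By Theorem \ref{maxorder}, all such members have the same height, which we call $h_0$.

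\begin{prop}\label{local}
There are $G(\ZZ_p)$-invariant functions $h_p$ on $Y(\QQ_p)$, vanishing where $\OO_E$ preserves $\ZZ_p^{2g}$, such that
\[h_p=\lambda_p-\lambda_p^0+O_g\Big(\frac{\log p}p\Big)\qquad\text{and}\qquad \hF(A_y)=h_0+\sum_ph_p(y)\quad\text{for }y\in Y(\QQ)^+.\]
\end{prop}

\begin{proof}
We may assume that $\OO_E$ acts on $A$. Let $\Lambda^0=H_1(A,\ZZ)$. Each lattice $\Lambda\subset H_1(A,\QQ)$ defines an abelian variety $A_\Lambda$. By Lemma \ref{faltings} its height is $h_0+\sum_ph_p(\Lambda_p)$, where
\[h_p(\Lambda_p)=\frac12\log[\Lambda_p:\Lambda_p^0]+\int\log\frac{\|e\|_{A_\Lambda,v}}{\|e\|_{A,v}}\,dv.\]
Changing $\Lambda^0$ at $p$ only, we see that $h_p$ vanishes on $\OO_E$-stable lattices.

Let $\gamma\in(\End(A)\otimes\QQ)^\times$. If $\Lambda$ is $\OO_E$-stable away from $p$, then so is $\gamma\Lambda$, and $A_{\gamma\Lambda}\simeq A_\Lambda$. Hence $h_p(\gamma\Lambda_p)=h_p(\Lambda_p)$. By density, $h_p$ is invariant under all $E$-linear automorphisms of $H_1(A,\QQ_p)$. It therefore defines a function on $Y(\QQ_p)$, and the formula for $\hF(A_y)$ holds.

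Let $v$ be the fixed embedding composed with $\sigma$. By functoriality, the Hodge--Tate map identifies $\Lie A\otimes_v\CC_p$ with $V_{\sigma\Phi}$. By Theorem \ref{HT}, the integrand above is then $\rho_\Lambda(\sigma\Phi)-\rho_{\Lambda^0}(\sigma\Phi)+O_g(\log p/p)$. Also $\log[\Lambda_p:\Lambda^0_p]=\rho_{\Lambda^0}(\Sigma)-\rho_\Lambda(\Sigma)$. Pairing each conjugate of $\Phi$ with its complement, which is again a conjugate, gives the estimate.
\end{proof}

\section{Local Integrals}\label{sInt}

\subsection{The Compactification}
By equivariant resolution of singularities, $Y_0$ has a smooth projective $W$-equivariant compactification $\overline Y_0$ over $\QQ$ with the following properties. The geometric components $D_j$ of its boundary are smooth and cross normally. The maps $[1:\bigwedge^{m_S}\pi_S]$ to projective space extend to morphisms. For use in Section \ref{sMain}, we require the same of the finitely many maps $[1:\sum\zeta_\tau\pi_\tau]$ in which the $\zeta_\tau$ are roots of unity of degree at most $2g$.

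Twisting gives a compactification $\overline Y$ of $Y$, and through it $\Gal(\Qbar/\QQ)$ acts on the set of components. For a given $g$ only finitely many $\overline Y_0$, $\GG$ and $\Phi$ occur. So all the data above have good reduction at every prime $p\nmid\Delta_E$ larger than some $p_0=p_0(g)$. We call these primes \emph{good}.

Let $\kappa_j$, $\nu_j$ and $\lambda_j$ be the invariants of the generic point of $Y_0$ for the valuation $\ord_{D_j}$. The first two are integer valued. Since $Y_0$ is closed in affine space, some $\pi_\tau$ has a pole along $D_j$. Thus $\nu_j\ge1$, and Lemma \ref{cut} gives
\begin{equation}\label{lj}
\lambda_j\ge1/(4g).
\end{equation}
Let $d_j$ be the order of the pole of $\omega$ along $D_j$. If the $z_j$ are local equations of the boundary components, then locally on $\overline Y(\QQ_p)$,
\begin{equation}\label{snc}
\kappa(S)=-\sum_j\kappa_j(S)\log|z_j|+O(1),\qquad|\omega|_p\asymp\prod_j|z_j|^{-d_j}\,|dz| .
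\end{equation}
For $p>p_0$, both relations are exact equalities in integral coordinates on $\overline Y_0$.

\begin{defn}\label{ab}
Put $a=\max_jd_j/\lambda_j$. A component attaining the maximum is \textbf{extremal}, and $b$ is the number of Galois orbits of extremal components.
\end{defn}

Put $t_j(s)=s\lambda_j-d_j+1$. Then $t_j(a)\ge1$, with equality exactly for the extremal components.

\subsection{Euler Factors}
Let $\mathcal E$ be the group of the $2^k$ formal products $\varepsilon$ of the $\varepsilon_i$, and put
\[Z_p^\varepsilon(s)=\int_{Y(\QQ_p)}e^{-sh_p}\varepsilon_p\,|\omega|_p .\]
By \eqref{snc} and Proposition \ref{local}, this is holomorphic wherever all $\re t_j(s)>0$. For good $p$, let $Y(\ZZ_p)$ be the set of points at which all $\pi_\tau$ are integral. Counting points over $\FF_p$ gives $\vol Y(\ZZ_p)=L_p(1,\eta)(1+O_g(p^{-2}))$.

\begin{prop}\label{euler}
There are $\delta=\delta(g)>0$ and characters $\chi_{j,\varepsilon}$ of order at most $2$ of the Galois stabilizers of the $D_j$, multiplicative in $\varepsilon$, with the following property. For good $p$ and $\re s\ge a-\delta$,
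\[\frac{Z_p^\varepsilon(s)}{L_p(1,\eta)}=\pm\Big(1+\sum_j\chi_{j,\varepsilon}(\Fr_p)\,p^{-t_j(s)}+O(p^{-1-\delta})\Big).\]
The sum runs over the extremal components fixed by $\Fr_p$. The sign is $+$ if $y_0\in Y(\ZZ_p)$. The implied constant depends only on $g$ and a bound for $|s|$.
\end{prop}

\begin{proof}
We sort the points by their orders of contact with the boundary, as in Denef's formula (see \cite[\S4]{CLT}). On $Y(\ZZ_p)$ we have $h_p=0$, and $\varepsilon_p$ is a constant, which is the sign in the statement.

By \eqref{snc}, the points with contact orders $(n_j)$ contribute $O(p^{-\sum n_j\re t_j(s)})$. For $\delta$ small, the sum of these terms is $O(p^{-1-\delta})$ once we omit the points which meet a single extremal component $D_j$, to order one. Such points exist only if $\Fr_p$ fixes $D_j$. In that case they have volume $p^{d_j-1}(1+O(p^{-1/2}))$ by the Lang--Weil estimate, which is uniform over the twists. On them, $e^{-sh_p}=p^{-s\lambda_j}(1+O(\log p/p))$ by Proposition \ref{local}.

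It remains to find $\varepsilon_p$ on these points. Fix general vectors $v_1,v_2,\dots\in V$, and let $\gamma_\tau$ be the function $\det\langle\pi_\tau v_\alpha,\pi_{\bar\tau}v_\beta\rangle_{\alpha,\beta\le m_\tau}$ on $Y_0$. Where they are nonzero, the $\gamma_\tau$ are the conjugates of a determinant of the skew-hermitian form. Up to the constant sign, $\varepsilon_{i,p}(y)$ is therefore the signature of $\Fr_p$ on the set of embeddings $\tau$ of $E_i$ for which $\gamma_\tau(y)$ has odd valuation. Indeed, a split prime of $F_i$ gives two cycles of equal length, and an inert prime gives one cycle of even length.

On all but a proportion $O(1/p)$ of our points, the valuation of $\gamma_\tau$ is $\ord_{D_j}\gamma_\tau$. So we take for $\chi_{j,\varepsilon_i}$ the signature on the set of embeddings of $E_i$ for which this order is odd.
\end{proof}

The same computation lets us find $a$ and $b$ by counting lattices.

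\begin{cor}\label{read}
Let $\beta_p$ be the number of extremal components fixed by $\Fr_p$. As $p\to\infty$,
\[\int_{Y(\QQ_p)\setminus Y(\ZZ_p)}e^{-a\lambda_p}|\omega|_p=\frac{\beta_p+o(1)}p .\]
This remains true if we keep only the points at which $\kappa=\kappa_j\log p$ for some extremal $D_j$.
\end{cor}

To apply this, let $p$ split completely in $E$, so that $Y(\QQ_p)=G(\QQ_p)/H(\QQ_p)$ with $H=\prod\mathrm{GL}_{m_\tau}$. The $G(\ZZ_p)$-orbits correspond to the $H(\QQ_p)$-orbits of self-dual lattices in a fixed space $\bigoplus V_\tau$. The volume of an orbit is inversely proportional to that of the stabilizer of the lattice.

Fix a self-dual $\OO_E$-stable lattice $\Lambda^0$. Suppose that a set of $N$ self-dual lattices is preserved by the stabilizer of $\Lambda^0$, and that $\Lambda^0$ can be recovered from each of them by one $H(\QQ_p)$-equivariant rule. Then the corresponding subset of $Y(\QQ_p)$ has volume $N\vol Y(\ZZ_p)\sim N$.

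\subsection{Chains}
\begin{defn}
A \textbf{chain} $\mathbf S$ is an ordering $\tau_1,\dots,\tau_n$ of some CM type. Put $S_i=\{\tau_1,\dots,\tau_i\}$, $m_i=m_{\tau_i}$ and $m_{n+1}=1$. Define
\[\theta_{\mathbf S}=\sum_{i=1}^n(m_i+m_{i+1}-1)\,\kappa(S_i),\qquad\theta=\min_{\mathbf S}\theta_{\mathbf S}.\]
We write $\theta_j$ for the value of $\theta$ formed with $\kappa_j$.
\end{defn}

When $A$ is simple, $\theta_{\mathbf S}=\sum_{i\le g}\kappa(S_i)$. In general, Lemma \ref{cut} gives
\begin{equation}\label{crude}
\theta\le2g\nu\le8g^2\lambda .
\end{equation}

\begin{lem}\label{GK}
Every component satisfies $d_j\le\theta_j+1$.
\end{lem}

\begin{proof}
Fix a chain. Choose a prime $p$, split in $E$, such that $D_j$ has a $\QQ_p$-point lying on no other component. By \eqref{snc} it suffices to show that $e^{-x\theta_{\mathbf S}}$ is integrable on $Y(\QQ_p)$ for every $x>1$.

Let $N$ be the unipotent radical of the parabolic subgroup of $G$ that stabilizes the flag $(V_{S_i})$. Put $w_i=m_i+m_{i+1}-1$. By the Iwasawa decomposition, the integral is a constant multiple of
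\[\int_{N(\QQ_p)}\prod_i\|u\,e_{\bar S_i}\|^{-xw_i}\,du .\]
Let $\xi=\sum w_i\det V_{S_i}$, regarded as a weight. By the Gindikin--Karpelevich formula \cite[\S3]{Cas}, the integral converges if $x\langle\xi,\alpha^\vee\rangle$ exceeds the height of $\alpha^\vee$ for every root $\alpha$ of $N$.

We check this in the standard coordinates $\epsilon_1,\dots,\epsilon_g$. A coroot $\epsilon_r-\epsilon_{r'}$ joining blocks $i<i'$ has height at most $m_i+\dots+m_{i'}-1\le w_i+\dots+w_{i'-1}$. A coroot $\epsilon_r$ in block $i$ has height at most $m_i+\dots+m_n\le w_i+\dots+w_n$. In both cases the right side is $\langle\xi,\alpha^\vee\rangle$. The remaining coroots are sums of two of the second kind.
\end{proof}

The next bound is uniform even at the ramified primes.

\begin{lem}\label{uniform}
For all $A$ of dimension $g$ and all $p$, we have $\int_{Y(\QQ_p)}e^{-\theta-\lambda_p/2}\,|\omega|_p\ll_g1$.
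\end{lem}

\begin{proof}
It suffices to treat each $\theta_{\mathbf S}$ in place of $\theta$. For $p\le p_0$ only finitely many integrals occur, and they converge by \eqref{snc} and Lemma \ref{GK}.

Let $p>p_0$. Cover the integral model of $\overline Y_0$ by finitely many affine charts with \'etale coordinates $z_1,\dots,z_d$ which include equations for the boundary components. There is a field $F$ of degree $O_g(1)$ over $\QQ_p$ such that each point of $Y(\QQ_p)$ is an $\OO_F$-point of some chart. By Lemma \ref{GK} and \eqref{lj}, the integrand there is at most
\[\prod_r|z_r|^{1/(8g)}\,\Big|\bigwedge_r\frac{dz_r}{z_r}\Big| .\]
Let $\varpi$ be a uniformizer of $F$. After summing a geometric series, it is enough to bound the integral of $|\bigwedge dx_r|$ over the set where all $x_r=z_r/\varpi^{n_r}$ are units, uniformly in the $n_r\ge0$.

Write $x_r=\sum_ib_ix_{ri}$, where $(b_i)$ is a $\ZZ_p$-basis of $\OO_F$ and $x_{ri}\in\QQ_p(Y)$. The $x_{ri}$ take values in $\ZZ_p$ on our set, and $|\bigwedge dx_r|$ is at most the sum of the measures $|dx_{1i_1}\wedge\dots\wedge dx_{di_d}|$. Each of these has mass at most the degree of the rational map $(x_{1i_1},\dots,x_{di_d})$. That degree is $O_g(1)$, because the $x_{ri}$ lie in the span of the finitely many translates of the $z_r$ under $W$ and the Galois group.
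\end{proof}

\section{Exponent Computations}\label{sExp}

\subsection{General Bounds}
\begin{prop}\label{bounds}
For every $A$ we have $2g+1\le a\le12g^2$.
\end{prop}

\begin{proof}
Lemma \ref{GK}, \eqref{crude} and \eqref{lj} give $a\le8g^2+4g$.

For the lower bound let $p$ split in $E$. A \emph{neighbor} of $\Lambda^0$ is a self-dual lattice meeting $\Lambda^0$ in a sublattice of index $p$. There are $p(p^{2g}-1)/(p-1)$ neighbors, namely the lattices
\[\Lambda=p^{-1}\ZZ_pv+\{x\in\Lambda^0:\langle x,v\rangle\in p\ZZ_p\},\qquad v\in\Lambda^0\text{ primitive}.\]
They satisfy $\kappa\le2\log p$, so $\lambda_p\le\log p$. For all but a proportion $O(1/p)$ of them, every $\langle\pi_\tau v,\pi_{\bar\tau}v\rangle$ is a unit. In that case $\Lambda^+=\OO_E\Lambda$ equals $\Lambda^0+\sum_\tau p^{-1}\ZZ_p\pi_\tau v$, and $\Lambda^0$ is the sum of $p\Lambda^+$ and the dual of $\Lambda^+$. These lattices thus give a set of volume $\sim p^{2g}$. Corollary \ref{read} yields $p^{2g-a}\ll1/p$.
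\end{proof}

In the rest of this section $A$ is simple, so that all $m_\tau=1$.

\subsection{Weyl Case}
\begin{prop}\label{weyl}
If $A$ has Weyl type and $g\ge2$, then $a=2g+1$ and $b=1$.
\end{prop}

\begin{proof}
We first record two relations valid at any point of $Y_0$ over a discretely valued field. Let $f_\tau$ generate $\Lambda_\tau$. For $\tau'\ne\tau,\bar\tau$, let $n(\tau,\tau')$ be the length of $\Lambda_{\{\tau,\tau'\}}/(\Lambda_\tau\oplus\Lambda_{\tau'})$. It is the order to which $f_\tau$ and $f_{\tau'}$ are proportional in $\Lambda$. Then
\begin{gather}
\kappa(\{\tau,\tau'\})=\kappa(\tau)+\kappa(\tau')-n(\tau,\tau')-n(\bar\tau,\bar\tau'),\label{p1}\\
n(\tau,\tau')+n(\tau,\bar\tau')\le\kappa(\tau').\label{p2}
\end{gather}
Both follow from Lemma \ref{cut}(2). For the second, note that $\langle f_{\tau'},f_{\bar\tau'}\rangle$ is unchanged when multiples of $f_\tau$ are subtracted from its arguments.

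Now fix a component and drop the index $j$. We show that $d\le(2g+1)\lambda$. Let $S$ be a subset of a CM type, and conjugate its elements independently at random. The result is the intersection of two CM types, each uniformly distributed. By \eqref{meet}, the mean value of $\kappa$ on it is at most $2\lambda$. Averaging Lemma \ref{GK} over all chains gives $d\le2g\lambda+1$. So $d<(2g+1)\lambda$ when $\lambda>1$.

Suppose $\lambda<1$. Then $\kappa(\tau)\le2\lambda<2$, so every $\kappa(\tau)$ is $0$ or $1$. The set $T$ on which it is $1$ is nonempty, and hence $\lambda\ge\frac12$. The average over chains now gives $d\le2+2(g-1)\lambda$, which is less than $(2g+1)\lambda$ if $\lambda>\frac23$.

If $\lambda\le\frac23$, take $\tau,\tau'\in T$ in different conjugate pairs. The numbers $\kappa(\{\tau,\tau'\})$ and $\kappa(\{\tau,\bar\tau'\})$ have sum at most $4\lambda<3$. By \eqref{p1} and \eqref{p2} one of them is $2$, so the other is $0$. Sets with $\kappa=0$ are closed under intersection, so $T$ consists of at most two conjugate pairs. A suitable chain which lists the elements outside $T$ first then has $\theta_{\mathbf S}=1$. Thus $d\le2\le4\lambda<(2g+1)\lambda$.

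With Proposition \ref{bounds} we conclude that $a=2g+1$, and that an extremal component has $\lambda=1$ and $\theta_{\mathbf S}=2g$ for every chain. Comparing chains that differ in one set $S_i$ shows that $\kappa(S_i)$ depends only on $i$. It is at most $2$, and therefore equal to $2$.

Finally, let $\Lambda$ be a lattice at a split prime with all $\kappa(S_i)=2\log p$. By \eqref{p1} and \eqref{p2}, all $n(\tau,\tau')$ equal $\log p$. So the $f_\tau$ span a line in $\Lambda/p\Lambda$, and $\Lambda$ is a neighbor of the self-dual lattice $p^{-1}\bigoplus\Lambda_\tau$. Such lattices give a set of volume at most $(1+o(1))p^{2g}$. By Corollary \ref{read} there is only one extremal component.
\end{proof}

\subsection{Picard Case}
Put $q=\lfloor g^2/4\rfloor=\sum_{i=1}^g\min(i,g-i)$. Let $A$ have Picard type with respect to the imaginary quadratic field $K\subset E$, and let $\Psi\subset\Sigma$ be the set of extensions of one embedding of $K$. The conjugates of $\Phi$ are the types $\Phi_\tau=(\Psi\setminus\{\tau\})\cup\{\bar\tau\}$ for $\tau\in\Psi$, together with their complements. Thus $2\lambda$ is the mean of $\kappa(\Phi_\tau)$.

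\begin{lem}\label{picineq}
If $g\ge12$, then $\theta\le q\lambda-\kappa(\Psi)$ at every point of $Y_0$ over a discretely valued field. If $g$ is sufficiently large, then $\theta\le q\lambda_p-\frac g{30}\log\Delta_{E,p}$ on $Y(\QQ_p)$.
\end{lem}

\begin{proof}
For $T\subset\Psi$ we have
\[\kappa(\Psi\setminus T)-\kappa(\Psi)=\big[\rho(\bar\Psi\cup T)-\rho(\bar\Psi)\big]+\big[\rho(\Psi\setminus T)-\rho(\Psi)\big].\]
The two brackets are the functions $\rho(T)$ of the lattice $\Lambda/\Lambda_{\bar\Psi}$ and of the dual of $\Lambda_\Psi$. At a point of $Y(\QQ_p)$, Lemma \ref{vdm} applies to both lattices, and gives
\[\kappa(\Psi\setminus T)-\kappa(\Psi)\le\sum_{\tau\in T}\big(\kappa(\Psi\setminus\{\tau\})-\kappa(\Psi)\big)-r(T,T).\]
At an arbitrary point the same holds with $r=0$, by submodularity. By \eqref{meet} applied to $\Psi$ and $\Phi_\tau$, the mean of the summand over $\tau\in\Psi$ is at most $\lambda-\frac12\kappa(\Psi)$.

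Let $k_i$ be the mean of $\kappa$ on the $i$-element subsets of $\Psi$. We obtain
\[k_{g-i}\le\kappa(\Psi)+i\big(\lambda-\tfrac12\kappa(\Psi)\big)-\frac{i(i-1)}{g(g-1)}\,r(\Psi,\Psi).\]
We use this for $i\le g/2$, and we use $k_i\le k_{g-i}+\kappa(\Psi)$ for $1\le i<g/2$. With $n_i=\min(i,g-i)$, the result is
\[\theta\le\sum_{i=1}^gk_i\le q\lambda-\Big(\frac q2-g-\Big\lceil\frac g2\Big\rceil+1\Big)\kappa(\Psi)-\frac{\sum_in_i(n_i-1)}{g(g-1)}\,r(\Psi,\Psi).\]
The coefficient of $\kappa(\Psi)$ is at least $1$ for $g\ge12$. For large $g$ both coefficients are at least $g/15$.

It remains to show that $\kappa(\Psi)\ge r(\Psi,\bar\Psi)$ on $Y(\QQ_p)$, since $r(\Psi,\Psi)+r(\Psi,\bar\Psi)=\frac12\log\Delta_{E,p}$. Now $\kappa(\Psi)$ is also the colength of $\Lambda$ in $\pi_\Psi\Lambda\oplus\pi_{\bar\Psi}\Lambda$. The latter lattice is the same for $\Lambda$ and $\OO_K\Lambda$, so $\kappa(\Psi)$ is least on $\OO_K$-stable lattices. These are all isomorphic over $\OO_K$ to $\OO_E\otimes\ZZ_p$, for which $\kappa(\Psi)=r(\Psi,\bar\Psi)$.
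\end{proof}

\begin{prop}\label{picard}
If $A$ has Picard type, then $a\ge q+1$. If $g\ge12$, then $a=q+1$, $b=1$, and there are at most two extremal components.
\end{prop}

\begin{proof}
When $\kappa(\Psi)=0$, the lattice splits along $\Psi$ and $\lambda=\frac1g\sum_{\tau\in\Psi}\kappa(\tau)$. Let $\Omega_p\subset Y(\QQ_p)$ be the set where $\kappa(\Psi)=0$ and all $\kappa(\tau)=\log p$. On it $\lambda_p=\log p$.

At a split prime, fix $M=\OO_E\Lambda_\Psi$. A lattice of this kind is then determined by the subspace $\Lambda_\Psi/pM$ of $M/pM=\FF_p^g$. Any subspace occurs which contains no coordinate axis and lies in no coordinate hyperplane. So $\vol\Omega_p\sim\beta p^q$, where $\beta=1$ for even $g$ and $\beta=2$ for odd $g$. Corollary \ref{read} gives $a\ge q+1$.

Let $g\ge12$ and fix a component. If $\kappa(\Psi)\ge1$, then $d\le q\lambda$ by Lemmas \ref{GK} and \ref{picineq}. Suppose $\kappa(\Psi)=0$, and let $t$ be the number of $\tau\in\Psi$ with $\kappa(\tau)>0$. Order $\Psi$ with these $t$ elements last and in random order. Bound each $\kappa(S_i)$ by the sum of $\kappa(\tau)$ over $S_i$ or over $\Psi\setminus S_i$, whichever contains fewer of them. Their mean value of $\kappa$ is $g\lambda/t\ge1$, so
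\[d\le\lfloor t^2/4\rfloor\frac{g\lambda}t+1\le\frac{\lfloor t^2/4\rfloor+1}t\,g\lambda\le(q+1)\lambda .\]
Equality forces $t=g$ and all $\kappa(\tau)=1$. Hence $a=q+1$, and Corollary \ref{read} gives $\vol\Omega_p=(\beta_p+o(1))p^q$. So there are exactly $\beta$ extremal components.

Let $g$ be odd, and let $p$ be a large prime inert in $K$. For a lattice in $\Omega_p$, the quotient $\Lambda/\bigoplus\Lambda_\tau$ would descend to an $\OO_K\otimes\ZZ_p$-module of order $p^g$, which is impossible. Thus $\beta_p=0$, and the two extremal components are conjugate.
\end{proof}

\subsection{The Remaining Simple Types}
For a cut function $\kappa$ on a set $P$, let $c(\kappa)$ be the minimum, over orderings of $P$, of the sum of $\kappa$ on the initial segments. For $U\subset P$ define a cut function on $U$ by
\[\kappa_U(S)=\tfrac12\big(\kappa(S)+\kappa(U\setminus S)-\kappa(U)\big).\]
The following lemma is modeled on the usual bound for linear arrangements of trees.

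\begin{lem}\label{arr}
Let $n=\#P$, and suppose that any two points of $P$ are separated by a set with $\kappa\le\lambda$. Then $c(\kappa)\le\frac14(n^2+n-2)\lambda$. Moreover, for every nonempty proper subset $U$ of size $u$,
\[c(\kappa)\le\Big(\frac{n^2+n}4-\frac{u(n-u)}2\Big)\lambda+\frac n2\kappa(U).\]
\end{lem}

\begin{proof}
Add the submodular inequalities for the pairs $(S,U)$, $(S^c,U)$ and $(S\cup U,S^c\cup U)$. This gives $\kappa_U(S\cap U)\le\kappa(S)$, so $\kappa_U$ inherits the hypothesis.

Next, list $U$ and then $U^c$, each in an optimal order, and reverse each of the two orders with probability $\frac12$. Taking the mean gives
\[c(\kappa)\le c(\kappa_U)+c(\kappa_{U^c})+\tfrac n2\kappa(U).\]
The first claim follows by induction on $n$, choosing $U$ with $\kappa(U)\le\lambda$ and using $u(n-u)\ge n-1$. The second follows from the first and the same display.
\end{proof}

\begin{prop}\label{other}
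If $g$ is sufficiently large and $A$ is simple but not of Picard type, then $\theta\le0.23\,g^2\lambda$ at every point of $Y_0$ over a discretely valued field.
\end{prop}

\begin{proof}
Let $\tilde\kappa$ be the average of $\kappa$ under $\GG$, and let $\kappa'=\tilde\kappa_\Phi$. We have $\tilde\kappa(\sigma\Phi)=2\lambda$ for all $\sigma$. So \eqref{meet} gives $\kappa'(\Phi\setminus\sigma\Phi)\le\lambda$, and by \eqref{separate} Lemma \ref{arr} applies to $\kappa'$. Also $\tilde\kappa(S)\le\kappa'(S)+2\lambda$ for $S\subset\Phi$. Averaging over the conjugates of an optimal ordering of $\Phi$, we get $\theta\le c(\kappa')+2g\lambda$.

It therefore suffices to find $U\subset\Phi$ satisfying one of the following:
\begin{enumerate}
\item $0.1g\le\#U\le0.9g$ and $\kappa'(U)\le\lambda$;
\item $0.18g\le\#U\le0.28g$ and $\kappa'(U)\le0.1g\lambda$.
\end{enumerate}
Indeed, Lemma \ref{arr} then gives $\theta\le(0.2262\,g^2+O(g))\lambda$.

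Suppose that no set $\Phi\setminus\sigma\Phi$ satisfies (1). By the triangle inequality, the $\sigma$ with $\#(\Phi\setminus\sigma\Phi)<0.1g$ form a subgroup $\GG_1$. It has index two and does not contain complex conjugation. It is not transitive on $\Sigma$, since otherwise the mean of $\#(\Phi\setminus\sigma\Phi)$ over $\GG_1$ would be $g/2$. Its two orbits $\Psi$ and $\bar\Psi$ thus come from an imaginary quadratic subfield of $E$.

Name the orbits so that $t=\#(\Phi\setminus\Psi)\le g/2$. By \eqref{separate} $t\ne0$, and $t\ne1$ because $A$ does not have Picard type. Hence each element of $\Phi$ lies in $\Phi\setminus\sigma\Phi$ with probability at least $2/g$ for random $\sigma\in\GG_1$. Since $1-e^{-0.2}>0.18$, some union of $\lfloor g/10\rfloor$ such sets has at least $0.18g$ elements. Each set has fewer than $0.1g$ elements, so a partial union satisfies (2).
\end{proof}

\section{Main Theorems}\label{sMain}

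\subsection{Isogeny Classes}
We use Delange's Tauberian theorem \cite{Del} in the following form. Suppose that $\sum e^{-sx_n}$ converges for $\re s>a>0$ and continues meromorphically to a larger half-plane, with a single pole, at $a$, of order $b$. Then $\#\{n:x_n\le\log X\}\sim cX^a(\log X)^{b-1}$ for some $c>0$. We apply it to
\[\zeta_A(s)=\sum_{y\in\Gamma\backslash Y(\QQ)^+}e^{-s\hF(A_y)}.\]

\begin{proof}[Proof of Theorem \ref{isog}]
First let $Z(s)$ be the same series with the weights $1/\#\Gamma_y$. By Propositions \ref{mass} and \ref{local},
\begin{equation}\label{zeta}
Z(s)=C_mL(1,\eta)\,e^{-sh_0}\sum_{\varepsilon\in\mathcal E}\ \prod_p\frac{Z_p^\varepsilon(s)}{L_p(1,\eta)} .
\end{equation}
By Proposition \ref{euler}, the product indexed by $\varepsilon$ converges absolutely for $\re s>a$ and equals
\[R^\varepsilon(s)\prod_jL\big(t_j(s),\chi_{j,\varepsilon}\big).\]
Here $j$ runs over representatives of the $b$ orbits of extremal components, and each factor is a Hecke $L$-function of the field of definition of $D_j$. The function $R^\varepsilon$ is holomorphic for $\re s>a-\delta$, and $R^1(a)>0$. Thus the only possible pole of $Z$ in this half-plane is at $a$, and its order is at most $b$.

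We check that the order is exactly $b$. The terms with a pole of order $b$ come from the subgroup $\mathcal E_0$ on which all these $\chi_{j,\varepsilon}$ are trivial. Choose points $y_p\in Y(\QQ_p)$ independently, with laws proportional to $e^{-ah_p}|\omega|_p$. Then
\[\sum_{\varepsilon\in\mathcal E_0}\frac{R^\varepsilon(a)}{R^1(a)}
=\sum_{\varepsilon\in\mathcal E_0}\prod_p\mathbb E\big[\varepsilon_p(y_p)\big]
\ge\prod_p\mathbb P\big[\varepsilon_p(y_p)=1\text{ for all }\varepsilon\in\mathcal E_0\big],\]
because $\sum_{\varepsilon\in\mathcal E_0}\varepsilon\ge0$ pointwise. Each factor on the right is positive, since the condition holds near $y_0$. By Proposition \ref{euler} the factors are $1-O(p^{-1-\delta})$. So the product is positive.

It remains to remove the weights. By orbit counting, $\zeta_A(s)$ is a sum over the $\Gamma$-orbits of pairs $(y,u)$ with $u\in\Gamma_y$, each weighted by the inverse order of its stabilizer. The algebra $E'=E[u]\subset\End V$ is a product of CM fields. As $u$ has bounded order, only finitely many triples consisting of $E'$, $u$ and the multiplicities occur. For a given triple, the pairs are the points of $Y'(\QQ)^+$ at which $u$ is integral, where $Y'$ is formed from $E'$ and the CM type induced by $\Phi$.

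The preceding argument applies to $Y'$, with $h_p$ and $\lambda$ pulled back from $Y$ and the integrals restricted to the points where $u$ is integral. The restriction discards the boundary components along which $u$ has a pole. Along any other component some idempotent of $E\otimes\Qbar$ has a pole, so \eqref{lj} still holds.

If no component remains, the series of the triple is entire. Otherwise it continues beyond a single pole, at some $a'$ and of some order $b'$. For real $s$ this series is $O_g(Z(s))$, so either $a'<a$, or $a'=a$ and $b'\le b$. All leading coefficients are positive, and the triple with $u=1$ gives $Z$ itself. Hence $\zeta_A$ has a pole of order $b$ at $a$, and Delange's theorem applies. The bounds for $a$ are Proposition \ref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expo}]
For $g=1$ we can take $\overline Y_0=\mathbb P^1\times\mathbb P^1$. The boundary is the diagonal, with $d=2$ and $\lambda=\frac12$, which gives (1). Parts (2) and (3) follow from Propositions \ref{weyl} and \ref{picard}. For (4), Proposition \ref{other}, Lemma \ref{GK} and \eqref{lj} give $a\le0.23g^2+4g$.
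\end{proof}

\subsection{Summation over Isogeny Classes}
\begin{proof}[Proof of Theorem \ref{global}]
The lower bound in (1) comes from a single isogeny class, by Proposition \ref{picard} for $g\ge3$ and Proposition \ref{bounds} for $g\le2$.

From now on, let $A$ run over isogeny classes whose simple factors satisfy Conjecture \ref{colmez}. These include all classes of Picard type \cite{YY}. Let $s$ stay in a bounded set. Implied constants may depend on $g$ and on this set, but not on $A$. Both $h_0$ and $\lambda^0_p$ are additive over simple factors, so Corollaries \ref{colmezcor} and \ref{ram} give
\[h_0=\sum_p\lambda_p^0+O(\log\log\Delta_E).\]
Suppose that, for some $\gamma\ge0$ and all $p$,
\begin{equation}\label{gain}
\re(s)\,\lambda_p\ge\theta+\tfrac12\lambda_p+\gamma\log\Delta_{E,p}\qquad\text{on }Y(\QQ_p).
\end{equation}
Proposition \ref{local} and Lemma \ref{uniform} then give $Z_p^\varepsilon(s)\ll e^{\re(s)\lambda_p^0}\Delta_{E,p}^{-\gamma}$. A constant factor at each ramified prime costs only $\Delta_E^{o(1)}$, and $L(1,\eta)\le\Delta_E^{o(1)}$. Therefore
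\begin{equation}\label{bad}
L(1,\eta)\,e^{-sh_0}\prod_{p\text{ not good}}\frac{Z_p^\varepsilon(s)}{L_p(1,\eta)}\ll\Delta_E^{1-\gamma}.
\end{equation}

(1) Take $s=50g^2$. By \eqref{crude} and Corollary \ref{ram}, inequality \eqref{gain} holds with $\gamma=5g$. Since $a\le12g^2$, the good primes contribute $O(1)$ to \eqref{zeta}. Hence $\zeta_A(s)\ll Z(s)\ll\Delta_E^{1-5g}$.

By Schmidt \cite{Schm}, there are $O_n(T^{(n+2)/4})$ number fields of degree $n$ with discriminant at most $T$ in absolute value. So $O(T^{g+1})$ isogeny classes have $\Delta_E\le T$, and $\sum_A\zeta_A(50g^2)$ converges. This gives the upper bound.

(2) Let $A$ be simple and $g$ large, and let $\re s>q+1-\delta$ with $\delta\le\frac12$. Inequality \eqref{gain} holds with $\gamma=g/500$. For Picard type this is Lemma \ref{picineq}, and otherwise it follows from Proposition \ref{other} and Corollary \ref{ram}.

Now $\zeta_A$ is a sum of $O(1)$ series of the form \eqref{zeta}, one for each root of unity $u\in E$, with the integrals restricted to the points where $u$ is integral. The bound \eqref{bad} holds for each of them. If $A$ does not have Picard type, then $a<q$, and the good primes contribute a bounded holomorphic factor.

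If $A$ has Picard type, Propositions \ref{euler} and \ref{picard} show that the good primes contribute such a factor times at most one partial $L$-function $L(s-q,\chi)$. Here $\chi$ is a character of order at most two of a field of degree at most two, and both are unramified at the good primes. The conductor of this $L$-function is $O(\Delta_E^2)$, so the convexity bound gives $(s-q-1)L(s-q,\chi)\ll\Delta_E$.

In all cases $(s-q-1)\zeta_A(s)$ is holomorphic for $\re s>q+1-\delta$, and
\[(s-q-1)\,\zeta_A(s)\ll\Delta_E^{2-g/500}.\]
By Lemke Oliver and Thorne \cite{LOT}, there are $O_n(T^{C(\log n)^2})$ number fields of degree $n$ with discriminant at most $T$ in absolute value, where $C$ is an absolute constant. For large $g$, the sum of these functions over $A$ therefore converges locally uniformly.

Consequently $\sum_A\zeta_A(s)$ is meromorphic for $\re s>q+1-\delta$, with a single pole, which is simple and lies at $q+1$. Its residue is the sum of the residues of the classes of Picard type, and these are positive. The same is true if we sum over the classes of Picard type alone. Delange's theorem gives both formulas, with $c_g$ equal to the sum of $c_A$ over the isogeny classes of Picard type.
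\end{proof}

\end{document}
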